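\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\wt}{wt}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{que}{Question}

\title{Permutations with polynomially shorter twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twins in a permutation are two disjoint order-isomorphic subsequences. The longest twins in a random permutation of length $n$ have length of order $n^{2/3}$, and Gawron conjectured that every permutation has twins this long.

We show that the conjectured exponent is wrong. For an absolute constant $\epsilon>0$ and all large $n$, some permutation of length $n$ has no twins longer than $n^{2/3-\epsilon}$. The same bound follows for ordered matchings and ordered graphs, which settles a conjecture and a question of Dudek, Grytczuk and Ruci\'nski in the negative.
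\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$ and logarithms are binary. For linearly ordered sets $U,U'$, a \textit{chain} is a subset of $U\times U'$ whose elements are pairwise comparable in the product order. Elements of a chain may share a coordinate.

\subsection{Earlier work on twins}

Axenovich, Person and Puzynina \cite{APP} proved that all but $o(n)$ letters of a binary word of length $n$ can be split into two identical subsequences. Bukh and Zhou \cite{BZ} studied larger alphabets and connected the problem with common subsequences of permutations.

Gawron \cite{Gawron} posed the corresponding problem for permutations. \textit{Twins} in a permutation are two disjoint subsequences with the same relative order. Let $t(n)$ be the largest $k$ such that every permutation of length $n$ has twins of length $k$. Gawron used a random permutation to show that $t(n)=O(n^{2/3})$, and conjectured that $t(n)=\Theta(n^{2/3})$; see also \cite{DGRvar} and \cite[Problem~3.2]{GJKRST}. Random permutations do have twins of this length \cite{DGRvar,BR}. For arbitrary permutations, Bukh and Rudenko \cite{BR} proved that $t(n)\ge n^{3/5}/8$.

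Dudek, Grytczuk and Ruci\'nski \cite{DGRweak} also considered weak twins, which need only have the same ascents and descents. They conjectured that weak twins of length $(1/2-o(1))n$ always exist. Hunter \cite{Hunter} refuted this with a permutation built from blocks of very different sizes. We use structure on many scales against the original conjecture.

\subsection{Results}

\begin{thm}\label{main}
There is an absolute constant $\epsilon>0$ such that $t(n)\le n^{2/3-\epsilon}$ for all large $n$.
\end{thm}

A permutation $\pi$ gives an ordered matching with edges $\{i,n+\pi(i)\}$. Edge-disjoint order-isomorphic subgraphs of this matching are exactly twins in $\pi$. So we get the following.

\begin{cor}
For all large $n$, there is an ordered matching with $n$ edges in which edge-disjoint order-isomorphic subgraphs have at most $n^{2/3-\epsilon}$ edges each.
\end{cor}
\noindent This disproves the conjecture on twins in ordered matchings from \cite{DGRmatch}. It also answers the question in \cite{DGRhyper} of whether the bound $O(n^{2/3})$ is optimal for ordered graphs with $n$ edges.

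The main work is to construct random orders whose common subsequences stay short after any monotone identification of their alphabets. We need a weighted formulation.

\begin{defn}
An \textit{alignment} is a function $w:[Q]^2\to[0,\infty)$ that is supported on a chain and has all row and column sums at most $1/Q$. Write $|w|$ for its total mass. Given linear orders $\prec_1,\prec_2$ on $[Q]$, call a subset of $[Q]^2$ \textit{increasing} if it is a chain with respect to these orders. For $X\subset[Q]^2$, set
\[J_w(X)=\max\sum_{e\in C}\sqrt{\alpha_e\alpha'_e\,w(e)}.\]
The maximum is over increasing $C\subset X$ and nonnegative weights such that the $\alpha_e$ sum to at most $1$ in each row and the $\alpha'_e$ sum to at most $1$ in each column. Let $J_w=J_w([Q]^2)$.
\end{defn}

This is a discrete form of the functional of Deuschel and Zeitouni \cite{DZ}. If $w$ has mass $1/Q$ at each point of the diagonal, then $\sqrt Q\,J_w$ is the length of the longest common subsequence of the two orders.

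\begin{thm}\label{orders}
There are constants $0<c<1$ and $z\in\mathbb N$ with the following property. If $Q$ is a large power of $2^z$, then there exist:
\begin{itemize}
\item a set $\TT$ of at most $Q$ types, and a distribution on orders of $[Q]$ for each type;
\item a number $0<\rho<1$, and a symmetric set of \textup{bad} pairs of types in which each type has at most $\rho|\TT|$ partners.
\end{itemize}
For any alignment $w$ and two independent orders of given types, with probability at least $1-Q^{-10^6/c}$ we have $J_w\le \rho^{-1/2}Q^{-c}$ if the pair of types is bad, and $J_w\le Q^{-c}$ otherwise.
\end{thm}

The diagonal case is already incompatible with a conjecture in \cite{BZ}, that two i.i.d.\ orders have a common subsequence of expected length at least $\sqrt Q$. The difficulty here is to treat every alignment.

Lexicographic orders with oppositely directed digits were used to avoid common subsequences by Beame, Blais and Huynh-Ngoc \cite{BBH} and in \cite{BZ}. The use of separated scales goes back to Bukh and Ma \cite{BM} and Bukh and Guruswami \cite{BG}. Replacing the letters of a random word by permutations is a device from \cite{BZ,Hunter}.

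\subsection{Organization}

Section~\ref{reduction} deduces Theorem~\ref{main} from Theorem~\ref{orders}. Section~\ref{construction} defines the random orders, and Section~\ref{analysis} proves Theorem~\ref{orders}.

\section{Reduction to random orders}\label{reduction}

We say that an event holds \textit{a.a.s.}\ if its probability tends to $1$.

\begin{lem}\label{graph}
Order the $N$ vertices of a graph of maximum degree at most $s\le N$ uniformly at random. A.a.s.\ every chain of ordered pairs of adjacent vertices has size $O(\sqrt{Ns})$.
\begin{proof}
Take a chain of size $8r$. A random $2$-colouring of the vertices gives a subchain of size $2r$ in which no vertex occurs in both coordinates. Among these pairs, $r$ have distinct first coordinates or $r$ have distinct second coordinates. By symmetry assume the latter.

There are at most $\binom{2N}{r}$ multisets of first coordinates, and then at most $s^r$ lists of second coordinates. The latter are correctly ordered with probability $1/r!$. So the expected number of such configurations is at most $2(2e^2Ns/r^2)^r$.
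\end{proof}
\end{lem}

\subsection{The permutation}

Given a large $n_0$, choose powers $B,Q$ of $2^z$ with
\[B=\Theta(n_0^{1/10000}),\qquad Q=\Theta(B^{c/4}).\]
Let $m=\lceil n_0^{1/3}Q^2\rceil$, let $A$ be the least multiple of $B$ with $Am\ge n_0$, and put $n=Am\sim n_0$. Theorem~\ref{orders} applies to both $[B]$ and $[Q]$, with failure probability at most $n^{-3}$. Set
\[k=\lceil n^{2/3}Q^{-c/2}\rceil.\]
Note that $AQ\le k$ and $n^{0.66}=o(k)$. Since $t$ is nondecreasing, it suffices to build a permutation of length $n$ with no twins longer than $5k$.

Take $A$ \textit{columns}, divided into \textit{groups} of size $B$. Give each group its own $m$ \textit{rows}. There is one point for each row and column of the same group. We place the points in $[0,A)\times[0,1)$ as follows, making all random choices independently.
\begin{itemize}
\item Distribute the types for $[Q]$ as evenly as possible among the columns, and give each column a random order of $[Q]$ of its type. Within each group, do the same for the rows, using orders of the $B$ columns of that group.
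\item Assign the columns to the $A$ unit intervals of $[0,A)$ in a uniformly random order. Cut each column into $Q$ equal \textit{slots}, and name them by the elements of $[Q]$ in the order given to that column.
\item Cut $[0,1)$ into $Q$ equal \textit{bands}, and give each row a uniformly random height. If the height lies in band $q$, each point of the row is placed uniformly in the slot named $q$ of its column.
\end{itemize}
Points in the same row have equal height, and we break these ties by the order given to the row. This defines a permutation.

We regard twins as a set of pairs of points, a \textit{source} and a \textit{target}, such that all the points are distinct and the map from sources to targets preserves both orders. The corresponding pairs of rows, columns, bands or slots form a chain.

\subsection{Removing dependent points}

\begin{lem}\label{samegroup}
A.a.s., in all twins, only $o(k)$ pairs have their source and target in the same group.
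\begin{proof}
First consider pairs within one column. Those coming from two given rows form a common subsequence of the orders of these rows. By Theorem~\ref{orders} for the diagonal alignment, a.a.s.\ there are always at most $B^{1/2-c}$ of them, or $\rho^{-1/2}B^{1/2-c}$ if the types are bad. Each of the $n/B$ rows has fewer than $m$ other rows in its group, of which at most $2\rho m$ are bad with it. Two applications of Lemma~\ref{graph} bound the total by
\[O(\sqrt{nm}\,B^{-c})=O(n^{2/3}Q^{-3}).\]

Next fix two distinct columns of one group. Given everything else, the horizontal positions in the second column are independent with densities at most $Q$. So the expected number of twins of length $r$ from the first column to the second is at most $\binom mr^2Q^r/r!$. A.a.s.\ there are none with $r=\lceil Qm^{2/3}\rceil$, for any two such columns. By Lemma~\ref{graph}, twins use $O(\sqrt{AB})$ such pairs of columns. They therefore contribute at most $n^{0.56}$ pairs of points.
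\end{proof}
\end{lem}

Call twins \textit{split} if no group contains both a source and a target.

\begin{lem}\label{distinctrows}
A.a.s., from any split twins we can delete at most $2n^{0.66}$ pairs so that the remaining points lie in distinct rows.
\begin{proof}
By symmetry, it is enough to separate the sources. Put $s=\lceil n^{0.61}\rceil$. A \textit{couple} is two pairs whose sources share a row. Take a maximal family of couples such that no group contains targets from two of them.

The two targets of a couple occupy $i$ rows and $j$ columns, where $(i,j)$ is $(2,2)$, $(2,1)$ or $(1,2)$. The number of ordered pairs of points of each kind is at most $n^2$, $nm$ or $nB$, respectively. In each case this is at most $n^2s^{i+j-4}$. The relative orders of the target rows and target columns are uniform, and independent of the pattern of the sources. So the expected number of families of $s$ couples of one kind is at most
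\[\binom{nB}{s}\frac{(n^2s^{i+j-4})^s}{(is)!\,(js)!}\le\left(\frac{e^5n^3B}{s^5}\right)^s=o(1).\]
Hence a.a.s.\ our family has fewer than $3s$ couples. Their targets lie in at most $6s$ groups, which contain at most $n^{0.95}$ points. Deleting all pairs with targets in these groups leaves no couple.

If this deletes more than $n^{0.66}$ pairs, then $r=\lceil n^{0.655}\rceil$ of them have sources in distinct rows. Condition on the arrangement and the orders of the columns. Points in distinct rows are then independent, and the densities of all the points sum to at most $mQ$. So the expected number of these configurations is at most
\[n^{6s}\binom{\lceil n^{0.95}\rceil}{r}\frac{(nQ)^r}{r!^2}=o(1).\qedhere\]
\end{proof}
\end{lem}

\subsection{The first moment}

\begin{lem}\label{firstmoment}
A.a.s.\ there are no split twins of length $k$ whose points lie in distinct rows.
\begin{proof}
Let $(l_{qq'})$ be an array of nonnegative integers with sum $k$, supported on a chain in $[Q]^2$. Write $l_{q\cdot}$ and $l_{\cdot q'}$ for its margins, and associate with it the alignment
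\[w(q,q')=\frac{k\,l_{qq'}}{(Ql_{q\cdot}+k)(Ql_{\cdot q'}+k)}.\]
An array supported on a chain is determined by its margins, so there are at most $n^{2Q}$ such alignments.

For a fixed $w$, the probability that $3Q$ disjoint pairs of columns all violate the conclusion of Theorem~\ref{orders} is at most $(A^2n^{-3})^{3Q}\le n^{-3Q}$. So a.a.s., for each $w$, some $6Q$ columns meet every violating pair. By Lemma~\ref{graph}, a.a.s.\ each chain contains $O(\sqrt\rho\,A)$ pairs of distinct columns with bad types. Condition on an arrangement and orders of the columns with these two properties.

Consider a chain of pairs $\xi$ of slots, each pair lying in two distinct columns, and write $w(\xi)$ for the value of $w$ at their names. Let $\alpha_\xi$ and $\alpha'_\xi$ be weights that sum to at most $1$ over each first slot and each second slot, respectively. Then
\begin{equation}\label{global}
\sum_\xi\sqrt{\alpha_\xi\alpha'_\xi w(\xi)}=O(AQ^{-c}).
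\end{equation}
Indeed, the exceptional columns contribute $O(Q\sqrt A)$ by Cauchy--Schwarz. At most $2A$ other pairs of columns occur, and Theorem~\ref{orders} bounds the contribution of each.

Now fix the numbers $k_\xi$ of pairs of points using each pair $\xi=(\xi_1,\xi_2)$ of slots. There are at most $\binom{AQ+k}{k}^2\le16^k$ choices. They determine the numbers $l_{qq'}$ of pairs using each pair of bands, and hence an alignment $w$. Each slot contains $m/Q$ points in expectation, uniformly distributed in the product of the slot and its band. So the expected number of twins with these data is at most
\[\prod_\xi\frac{(m/Q)^{2k_\xi}}{k_\xi!}\cdot
\frac{\prod k_\xi!}{\prod k_{\xi_1\cdot}!\prod k_{\cdot\xi_2}!}\cdot
\frac{\prod l_{qq'}!}{\prod l_{q\cdot}!\prod l_{\cdot q'}!}.\]
The last two factors are the probabilities that the horizontal and vertical orders agree.

Using $1/l!\le e^x/x^l$ with $x=l+k/Q$, the last factor is at most $e^{4k}\prod_\xi(Q^2w(\xi)/k)^{k_\xi}$. Put $\alpha_\xi=k_\xi/k_{\xi_1\cdot}$ and $\alpha'_\xi=k_\xi/k_{\cdot\xi_2}$. By the AM--GM inequality and \eqref{global}, the expectation is at most
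\[\left(\frac{e^6m^2}{k}\right)^k\prod_\xi\left(\frac{\sqrt{\alpha_\xi\alpha'_\xi w(\xi)}}{k_\xi}\right)^{2k_\xi}
\le\left(\frac{O(n^2Q^{-2c})}{k^3}\right)^k.\]
This is $o(16^{-k})$.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
Take an outcome satisfying the last three lemmas, and suppose it has twins of length $5k$. Delete the pairs lying within a group. A random $2$-colouring of the groups gives split twins containing a quarter of what remains. By Lemma~\ref{distinctrows}, more than $k$ of these pairs have all their points in distinct rows, which contradicts Lemma~\ref{firstmoment}. We may therefore take $\epsilon=c^2/10^5$.
\end{proof}

\section{The random orders}\label{construction}

\subsection{Brief outline}

Our orders are lexicographic, with three kinds of digits. A \textit{hash} puts small intervals, called windows, in random order. This alone gives the usual square-root bound. A \textit{reversal} lists the $M$ parts of a window in decreasing order. A \textit{label} lists the pieces of an interval in increasing order, up to a cyclic shift.

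Suppose that an alignment places a window of one order inside an interval labelled by the other. An increasing set can then use only a bounded number of its parts. We call this a wall. Each wall saves a power of $M$, and we want $\Omega(\log Q)$ of them.

Labels are sparse and independently shifted, so they do not reinforce one another. Two reversals do reinforce one another when their windows have matching sizes. The types vary the window sizes to make this rare.

An alignment can also rescale one alphabet by a large constant, at negligible cost, and so shift all of its scales at once. We therefore put labels at almost all scales, and we use two different spacings between hashes. For every shift, one of these spacings lines up well enough to produce walls.

\subsection{The construction}

Choose powers of two $L\ll S\ll h$, each sufficiently large in terms of the previous one. From now on, implicit constants are absolute and do not depend on these choices. Set
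\begin{gather*}
M=2^h,\quad T=M^{S^3},\quad \beta=S^4h,\quad \mu=10\beta,\quad \gamma=S^6h,\quad g=\gamma/L,\\
G=2^g,\quad \Gamma=2^\gamma,\quad P=2^{10}T\gamma,\quad Z=L^2P^2/h,\quad p=P^3.
\end{gather*}
All of these are constants. Note that $2^{\beta/2L}\ge P^2$ and $p\le\Gamma$. We write $\|\cdot\|$ for the $L^p$ norm.

Let $Q=2^{t_*}$, where $t_*$ is a large multiple of $6Z$. The \textit{intervals of depth $t$} are the $2^t$ consecutive equal blocks of $[Q]$. Divide the depths into \textit{zones} $[iZ,(i+1)Z)$. A zone has \textit{spacing} $P$ if $i\equiv0,1,3\pmod 6$, and spacing $2P$ otherwise. Let $\bar t_1<\dots<\bar t_D$ be the depths in $(0,t_*)$ that are multiples of the spacing of their zone. Thus $t_*/3P\le D\le t_*/P$.

A \textit{type} is a vector $j\in\{0,\dots,T-1\}^{\lceil D/2S\rceil}$. It determines depths
\[t_d=\bar t_d+\gamma j_{\lceil d/2S\rceil}+\frac{\gamma}{S}(d\bmod S)\qquad(1\le d\le D).\]
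Also put $t_0=0$ and $t_{D+1}=t_*$. We have $0\le t_d-\bar t_d<P/1000$, so consecutive depths differ by between $0.99P$ and $2.01P$. The indices $d$ with a common value of $\lceil d/2S\rceil$ form a \textit{cycle}.

We order $[Q]$ lexicographically by the following digits, listed for the \textit{levels} $d=1,\dots,D+1$ in turn. All random choices are independent.
\begin{enumerate}
\item There is a \textit{label} for each multiple $t$ of $\gamma$ in $[t_{d-1}+200\gamma,\,t_d-\gamma]$, in increasing order of $t$. Its \textit{periods} are the intervals of depth $t$, and its \textit{pieces} are those of depth $t+g$. Each period chooses a uniform shift modulo $G$. The label is the index of the piece within its period plus this shift, reduced to $\{0,\dots,G-1\}$.
\item Each interval of depth $t_d$, called a \textit{window}, chooses a uniform number in $[0,1]$. This is the \textit{hash}.
\item If $d\le D$, each window consists of $M$ \textit{parts} of depth $t_d+h$. The \textit{reversal} is minus the index of the part within its window.
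\end{enumerate}
The \textit{depth} of a digit is the depth of its pieces, windows or parts. The depths increase along the list, and each digit is constant on the intervals of its depth.

\subsection{Two probabilistic lemmas}

A chain of cells in an array extends to a maximal chain, which we cut into \textit{segments} as follows. Each row containing at least two of its cells gives a row segment. The remaining cells lie in distinct rows, and those in a common column form a column segment. Consecutive row segments share at most one column, so there are at most twice as many segments as columns.

\begin{lem}\label{random}
Place $n$ points in the cells of an array, and permute its rows uniformly at random.
\begin{enumerate}[(a)]
\item Suppose that each column has at most $\delta$ points. The maximum number of rows met by a chain of nonempty cells has norm $O(\sqrt n+\delta+p)$.
\item Suppose that each row has at most $\Delta\ge2$ points. Let $n_1,n_2,\dots$ count the points in the segments of a maximal chain. The maximum of $\sum\sqrt{n_i}$ has norm $O(\sqrt n\log\Delta+p\sqrt\Delta)$.
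\end{enumerate}
\begin{proof}
(a) Let column $j$ have $m_j$ points. Choose $r$ points in distinct rows, with $r_j$ of them in column $j$. They form a chain with probability $\prod r_j!/r!$. So the expected number of such chains is at most $1/r!$ times the coefficient of $x^r$ in $\prod(1-m_jx)^{-1}$. This series is dominated coefficientwise by $(1-\delta x)^{-n/\delta}$. The expectation is thus at most $(n+r\delta)^r/r!^2$. This is at most $2^{-r}$ once $r$ exceeds a large multiple of $\sqrt n+\delta$.

(b) Fix a power of two $s\le\Delta$, and mark every $s$th point along each row. There are at most $n/s$ marks, and each row segment with at least $s$ points contains one. Taking every second such segment gives marks in distinct columns. By (a), with ties between columns broken arbitrarily, the maximum number of these segments has norm $O(\sqrt{n/s}+p)$.

Next consider the cells with between $s$ and $2s$ points. There are at most $n/s$ of them. Suppose that the column segment in column $j$ contains $r_j$ such cells. Break ties within each column independently at random. By the Erd\H os--Szekeres theorem and symmetry, these $r_j$ cells contain a strict chain of expected length at least $\sqrt{r_j}$. These chains concatenate. By (a) and Jensen's inequality, the maximum of $\sum\sqrt{r_j}$ has norm $O(\sqrt{n/s}+p)$.

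Multiply both bounds by $\sqrt{2s}$ and sum over $s$.
\end{proof}
\end{lem}

\begin{lem}\label{balance}
Consider $r$ distinct labels from two independent orders, where $G^r\le2^P$. Take at most $n_0$ points, each assigned to a piece of every label. Suppose that each piece of the $i$th label has at most $n_0/(P^8G^i)$ points. Then the maximum number of points with the same $r$ values has norm $O(n_0/G^r)$.
\begin{proof}
Reveal the labels one at a time, and put $b_i=(1+1/P)^in_0/G^i$. Consider a set of at most $b_{i-1}$ points. Each period contributes at most one piece to a given value of label $i$, and different periods are independent. By Chernoff's bound, more than $b_i$ of the points take that value with probability at most $e^{-P^6/3}$.

So the maximum is at most $b_r\le en_0/G^r$, except with probability $P2^Pe^{-P^6/3}$. The trivial bound $n_0$ suffices on the exceptional event, since $p=P^3$.
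\end{proof}
\end{lem}

\section{Proof of Theorem~\ref{orders}}\label{analysis}

Fix two types, and call the two independent orders \textit{sides} $1$ and $2$. Fix an alignment $w$ with $|w|=2^{-\sigma}>0$, and write $J=J_w$. The function $J$ is subadditive. By Cauchy--Schwarz, $J(X)\le\sqrt{w(X)}$ if one coordinate is constant on $X$.

\subsection{Regularizing the alignment}

Call the elements $e$ of the support of $w$ \textit{atoms}. Lay them along a line in their natural order, as consecutive intervals of lengths $w(e)$. Every interval of $[Q]$, on either side, then occupies an interval of this line. Its \textit{length} will always mean its length on the line. An interval of depth $t$ has length at most $2^{-t}$.

Given an atom, let $\lambda_s(t)$ be the length of the interval of depth $t$ containing it on side $s$. Put $f_s(t)=t+\log\lambda_s(t)\le0$. We record only large changes in $f_s$. Set $\phi_s(0)=\lceil-\sigma\rceil$, and
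\[\phi_s(t)=\begin{cases}\phi_s(t-1)&\text{if }|f_s(t)-\phi_s(t-1)|\le\beta,\\ \lceil f_s(t)\rceil&\text{otherwise.}\end{cases}\]
Every change in $\phi_s$, called a \textit{jump}, has size at least $\beta$. Let $V$ be the total size of the jumps on both sides. The \textit{scale} of depth $t$ on side $s$ is $u_s(t)=t-\phi_s(t)$. The scale of a digit is the scale of its depth. We have
\begin{equation}\label{scale}
|u_s(t)+\log\lambda_s(t)|\le\beta,\qquad u_s(t')\ge u_s(t)-2\beta\quad\text{for }t'\ge t.
\end{equation}
On each side, call level $d\le D$ \textit{heavy} for the atom if $\lambda_s(t_d+h)>M^{-1/2}\lambda_s(t_d)$.

Put two atoms in the same \textit{class} if they have the same:
\begin{itemize}
\item sequences $\phi_1$ and $\phi_2$;
\item heavy levels and values of $\lfloor\log\lambda_s(t_d)\rfloor$, on both sides;
\item value of each reversal for which there is a jump in $(t_d,t_d+h]$.
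\end{itemize}
When studying a class, we delete the reversals in the last item from the lists of digits, since they are constant. For a class $X$, put $\omega(X)=h^{-3D}2^{-V/L}$. Call $X$ \textit{substantial} if $w(X)>|w|\,\omega(X)^4$.

\begin{lem}\label{classes}
We have $\sum_X\omega(X)\le1/2$. A substantial class has $V\le3\sigma+O(D\log h)$, and has $O((\sigma+D\log h)/h)$ heavy levels.
\begin{proof}
Summing over the possible jump at each depth gives
\begin{equation}\label{profiles}
\sum_{\phi_1,\phi_2}2^{-V/2L}\le\Big(1+2\sum_{x\ge\beta}2^{-x/2L}\Big)^{2t_*}\le2^D.
\end{equation}
Each choice of $\phi_1,\phi_2$ gives at most $(4\beta+6)^{2D+2}M^{V/\beta}$ classes. The first claim follows.

Suppose that $\phi_s$ drops by $x$ at depth $t'$, and let $t$ be the depth of its previous jump, or $0$ if there is none. In an interval of depth $t$ meeting $X$, the intervals of depth $t'$ meeting $X$ make up at most a fraction $2^{1-x}$ of the length. So if the downward jumps on side $s$ have total size $V_s^-$, then $w(X)\le|w|2^{-V_s^-/2}$. For a substantial class this gives $V_s^-=O(D\log h+V/L)$. The upward jumps on that side total at most $V_s^-+\sigma$, which proves the bound on $V$.

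At most $\sqrt M$ parts of a window are heavy. So if one side has $H$ heavy levels, then $X$ uses at most $QM^{-H/2}$ elements of that side. Hence $w(X)\le M^{-H/2}$, which bounds $H$.
\end{proof}
\end{lem}

In the next four subsections we fix a class $X$, and consider only intervals meeting $X$.

\subsection{Steps and runs}

We expose the digits in \textit{steps}. Let $a\le b$ be the scales of the next hashes on the two sides, where $b=\infty$ if one side has finished. Call $a$ the \textit{value} of the step.
\begin{itemize}
\item If $b\le a+100\gamma$, the step is \textit{joint}. Each side exposes its next level.
\item Otherwise, the side with the hash of scale $a$ is the \textit{first} side, and exposes its next level. The \textit{second} side exposes the labels before its next hash, in order, for as long as their scales are at most $a+g+\mu$.
\end{itemize}
Exposing a level means exposing all of its remaining digits. We treat depth $0$ as a hash exposed on both sides in an initial joint step. There are at most $2D+2$ further steps.

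The \textit{variation} $v$ of a step is the sum of the following three quantities:
\begin{itemize}
\item the total size of the jumps in $(t_{d-1},t_d]$, over all hashes $t_d$ exposed in this step or the previous one;
\item the total size of the jumps, on each side, between the last digit exposed before the step and the last digit exposed in it;
\item $1/P$ times the total size of the jumps between the last exposed hash and the next hash, on each side that exposes a digit in this step.
\end{itemize}
A level has fewer than $P$ digits, so the variations of all steps sum to $O(V)$. Let $u$ and $u'$ be the largest scales exposed before and after a given step.

\begin{lem}\label{scales}
Each step has the following properties.
\begin{enumerate}[(a)]
\item We have $u'\le a+101\gamma$, and every new label has scale at least $u-102\gamma$.
\item Suppose that $v\le P/10$. If the step is joint, then $u\le a-P/2$. Otherwise $u\le a-97\gamma$ and $u'\le a+\gamma$.
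\item List the new labels of both sides by increasing scale. For some $i_0$ with $G^{i_0}\le2^{O(v/L)}$, the $i$th has scale at least $u+gi+3\beta$ whenever $i>i_0$.
\end{enumerate}
\begin{proof}
A step exposes scales at most $100\gamma+2\beta+h$ above its value, and less than $\gamma$ above its value if it is not joint. By \eqref{scale}, earlier values are at most $a+2\beta$. Let $a_0$ be the previous value. The first new label on either side follows a hash exposed in the previous step, or was refused in that step. So all new labels have scale at least $a_0-4\beta$. This proves (a).

Suppose that $v\le P/10$. Each new hash exceeds the preceding hash on its side by at least $0.8P$ in scale. So an earlier step that exposed a hash on such a side exposed only scales below $a-P/2$. This covers all earlier steps if the present one is joint. Any other earlier step was not joint, and had value at most $a-99\gamma$. This proves (b). The same argument applies to the previous step.

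The $j$th new label on one side has scale at least $u+(j-103)\gamma-v$. So (c) holds for some $i_0=O(1+v/\gamma)$, which suffices if $v\ge\gamma/10$.

Now let $v<\gamma/10$. On a side that exposed a hash in the previous step, all new labels have scale at least $a_0+199\gamma\ge u+98\gamma$. Suppose that a side was second in the previous step. Its first new label has scale above $a_0+g+\mu$, and at least $0.9\gamma$ above that of any label just before it. By (b) for the previous step, $u$ is at most $2\beta$ above the larger of $a_0+h$ and the scale of that label. So the first new label has scale at least $u+g+3\beta$. Further labels on each side are spaced $\gamma$ apart, up to a total error of $v$. Hence we may take $i_0=0$.
\end{proof}
\end{lem}

At a given stage, put $\ell=2^{-u-\beta}$. Cut the line at the multiples of $\ell$, and at the ends of the intervals of the last exposed digit on each side. The resulting intervals that meet $X$ are the \textit{units}. The exposed digits are constant on each unit. By \eqref{scale}, an interval of length $\lambda\ge\ell$ meets $O(\lambda/\ell)$ units.

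A \textit{run} is a subset $\RR\subset X$ on which all exposed digits of one side are constant. Its \textit{weight} $\wt(\RR)$ is $\ell$ times the number of units it meets. Let $\Lambda$ be the least number such that
\[\|J(\RR)\|\le\Lambda\sqrt{\wt(\RR)}\]
for every run, conditionally on any outcome of the exposed digits. At the last stage, a run has a constant coordinate, so $\Lambda\le1$. At the first stage, $X$ is a run of weight at most $2|w|$. Primes will denote quantities after a step.

We repeatedly use the following observation. Suppose that, after exposing some digits, we have a family of at most $F$ sets $\RR'$, with bounds $b(\RR')$ on the conditional norms of $J(\RR')$. Suppose also that every increasing subset of $\RR$ is covered by members of the family whose bounds sum to at most $Y$, where $Y$ is determined by the exposed digits. Then
\begin{equation}\label{cover}
\|J(\RR)\|\le F^{1/p}\|Y\|,
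\end{equation}
because the maximum of $J(\RR')/b(\RR')$ has conditional norm at most $F^{1/p}$.

\subsection{One step}

Call a step \textit{tame} if it is not joint and, after the step, the last exposed digit of the second side either has scale at most $a-\mu$, or is a label whose periods have scale at most $a-\mu$. A tame step is a \textit{wall} if that digit has scale at least $a+\mu$ and the level exposed on the first side is not heavy. Put $\theta=1$ for tame steps and $\theta=M$ for all others.

\begin{lem}\label{reversal}
Let $\RR\subset X$ lie in one window exposed in a step. Every increasing subset of $\RR$ is covered by at most $M$ new runs $\RR_i\subset\RR$, chosen from a family of size $O(M+G)$, such that
\[\sum\sqrt{\wt'(\RR_i)}=O\big(\sqrt{\theta\wt'(\RR)}\big).\]
If the step is a wall and the window has length $\lambda$, then this sum is $O(M^{-1/4}\sqrt\lambda)$.
\begin{proof}
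In general, split $\RR$ by the value of the reversal, if there is one, and use Cauchy--Schwarz.

Let the step be tame. If the last digit of the second side has scale at most $a-\mu$, then the window meets at most two of its intervals, by \eqref{scale}. Each gives a run.

Otherwise the window meets at most two periods of the last label. Cut each of these where the label wraps around. On each of the at most four resulting sets, the label increases along the line, the earlier digits of its side are constant, and the reversal decreases. So two atoms in different parts and different pieces cannot both belong to an increasing set. An increasing subset of one of the four sets therefore lies in one part or in one piece. In either case it lies in a run.

At a wall, the parts, the pieces and the new units all have length at most $M^{-1/2}\lambda$. This gives the last claim.
\end{proof}
\end{lem}

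\begin{lem}\label{step}
Every step satisfies $\Lambda\le h^{O(1)}2^{O(v/L)}\sqrt\theta\,\Lambda'$.
\begin{proof}
Let $\RR$ be a run, and call a side on which its exposed digits are constant the \textit{fixed} side. Regard the new units meeting $\RR$ as \textit{points}. Each old unit contains at most $n_0$ points, where $n_0$ is a large constant times $\ell/\ell'$. Put $n=n_0\wt(\RR)/\ell$. If the fixed side exposes nothing, then $\RR$ remains a run and we are done.

Otherwise $\RR$ lies in the last exposed window of the fixed side. The next hash on that side is at most $3P+Pv$ further in scale. So Lemma~\ref{scales}(a) shows that there are at most $2^{O(P+Pv)}$ points. All the families below have size polynomial in this bound. Each use of \eqref{cover} thus costs a factor $2^{O(1+v/L)}$.

\textbf{Labels.} Expose the first $i_0$ labels from Lemma~\ref{scales}(c), and treat each vector of their values separately. This costs a factor $2^{O(v/L)}$. Lemma~\ref{balance} applies to the remaining new labels within each old unit. Indeed, a piece of the $i$th label has length at most $\ell\,2^{-gi-\beta}$.

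Let these labels take $N$ vectors of values on the fixed side. Form an array with these vectors as columns. Its rows are the possible values of the digits now exposed on the other side. Summing Lemma~\ref{balance} over the old units, we get random numbers $y_j$ such that each cell of row $j$ has at most $y_j/N$ points, and $\|\sum y_j\|=O(n)$.

An increasing set is covered by at most $2N$ segments of this array. Let $n_1,n_2,\dots$ be their numbers of points. If the row segment in row $j$ has $x_j$ cells, then $\sum x_j\le2N$. The column segments use disjoint sets of rows. Cauchy--Schwarz gives
\begin{equation}\label{labels}
\sum_i\sqrt{n_i}\le\sum_j\sqrt{x_jy_j/N}+\sqrt{\textstyle\sum_j y_j}\le3\sqrt{\textstyle\sum_j y_j}.
\end{equation}
On each segment, the digits now exposed are constant on one side.

\textbf{Hashes.} Take one of these segments. If its constant side has no new hash, it is a new run. Otherwise, expose the remaining new digits of the other side. Apply Lemma~\ref{random}(b), with their values determining the columns and with the new windows of the constant side as rows. These rows are in uniformly random order. By Lemma~\ref{scales}, we may take $\Delta=\Gamma^{102}$. We may take $\Delta=\Gamma^2$ if the step is not joint and $v\le P/10$.

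Column segments are new runs. To row segments we apply Lemma~\ref{reversal}. Together with \eqref{labels}, this gives
\[\|J(\RR)\|\le2^{O(1+v/L)}\gamma\sqrt{\theta\ell'}\,\Lambda'\big(\sqrt n+Np\sqrt\Delta\big).\]

It remains to absorb the last term. By Lemma~\ref{scales}(a), each side has at most $103+(u'-u+v)/\gamma$ new labels. Hence $N\le\Gamma\,2^{(u'-u+v)/L}$. Also $n\ge2^{u'-u}$, so
\[Np\sqrt{\Delta/n}\le\Gamma^2\sqrt\Delta\;2^{v/L-(u'-u)/3}.\]
If $v\le P/10$, this is at most $2^{v/L}$ by Lemma~\ref{scales}(b). If $v>P/10$, it is at most $\Gamma^{53}2^{v/L}\le2^{2v/L}$. Finally, $\gamma\le h^2$.
\end{proof}
\end{lem}

\subsection{Gaining from walls}

Lemma~\ref{step} gains nothing at a wall, because a run may contain many windows. We can do better when the hashes of the two sides come in close pairs.

A \textit{stretch} is a sequence of pairs of levels $(d,d'),(d+1,d'+1),\dots$, one from each side, with the following properties for some $P^*\in\{P,2P\}$. The two hashes in a pair differ in scale by at most $0.36P^*$. Consecutive hashes on one side differ in scale by between $0.98P^*$ and $1.02P^*$.

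Call a pair \textit{inner} if it is neither first nor last. Each inner pair is exposed by one joint step or by two consecutive steps that are not joint. Call it \textit{useful} if it has two steps and the later one is a wall.

\begin{lem}\label{stretch}
Over the inner pairs of a stretch, the product of the factors in Lemma~\ref{step} can be multiplied by $2^{O(P)}M^{-U/4}$, where $U$ is the number of useful pairs.
\begin{proof}
Call a run \textit{small} if it meets at most $\Gamma^{102}$ units. Define $\Lambda_{\rm sm}$ like $\Lambda$, using only small runs. Once the first pair is exposed, any run meets $2^{O(P)}$ units. Splitting it by the intervals of the last exposed digits on both sides gives $2^{O(P)}$ small runs. So $\Lambda\le2^{O(P)}\Lambda_{\rm sm}$ at that stage. Since always $\Lambda_{\rm sm}\le\Lambda$, it suffices to pass each inner pair using only small runs.

A joint step already produces only small runs. So suppose that a pair has two steps, with the hash of side $2$ exposed before that of side $1$. Put $R=2^{5P/L}$. This bounds the number of vectors of label values in a step.

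We begin with the later step, of value $a$. Its windows have lengths between $\lambda$ and $2\lambda$, for some $\lambda$. Each current window of side $2$ meets at most $\delta=2^{0.37P^*}$ of them. Let $\RR$ be any run before this step.

Repeat the label argument from Lemma~\ref{step}, with two changes. On side $2$, use only the initial new labels of scale at most $a-\mu$. As points, take the intersections of an old unit, a new window, and an interval of the last digit used on side $2$. These windows and intervals have length at least $\lambda$, and $\ell\ge\lambda$. So Lemma~\ref{balance} applies as before, and \eqref{labels} holds with $n=O(\wt(\RR)/\lambda)$.

There are at most $2R$ segments. A segment on which side $2$ is constant meets at most $\delta$ new windows. For a segment with $n_i$ points on which side $1$ is constant, we use Lemma~\ref{random}(a). The maximum number of windows met by an increasing subset has norm $O(\sqrt{n_i}+\delta)$. Apply Lemma~\ref{reversal} to each window separately. The resulting runs are small, and we obtain
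\begin{equation}\label{wall}
\|J(\RR)\|\le2^{O(1+v/L)}\sqrt{\theta^*}\,\Lambda'_{\rm sm}\big(\sqrt{\wt(\RR)}+R\delta\sqrt\lambda\big).
\end{equation}
Here $\theta^*=M^{-1/2}$ at a wall, and $\theta^*=\theta$ otherwise.

Now take a small run before the earlier step, and follow the proof of Lemma~\ref{step}, using \eqref{wall} for the resulting runs. In the hash part there are at most $\Gamma^{102}R$ columns. So every covering in that proof uses $R^{O(1)}$ runs. The last terms of \eqref{wall} therefore add up to $R^{O(1)}\delta\sqrt\lambda$.

The small run has weight at least $2^{0.97P^*}\lambda$, by Lemma~\ref{scales}(a) for the preceding pair. Since $R^{O(1)}\delta\le2^{0.48P^*}$, these terms are absorbed by the square root of its weight.
\end{proof}
\end{lem}

Let $E$ be the number of steps that are not tame. Take $K$ disjoint stretches with $U$ useful pairs in total. The last two lemmas give
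\begin{equation}\label{total}
\log\|J(X)\|\le-\frac\sigma2+O\Big(D\log h+\frac VL+Eh+KP\Big)-\frac{Uh}{4}.
\end{equation}

\subsection{Choosing the types}

We now define the bad pairs. Consider all pairs of integer sequences $\phi_1,\phi_2$ that have equal initial values, have jumps of size at least $\beta$ with $V\le LDh$, and satisfy the second inequality in \eqref{scale}. Up to a common additive constant, there are at most $M^D$ of them, by \eqref{profiles}.

Call level $d\le D$ on side $s$ \textit{calm} if $\phi_s$ has no jump within $P/2$ of $\bar t_d$. A \textit{coincidence} is a pair of calm levels, one on each side, whose hashes differ in scale by at most $400\gamma$. Two types are \textit{bad} if, for some $\phi_1,\phi_2$ as above, they have more than $D/S$ coincidences. This relation is symmetric.

\begin{lem}\label{bad}
Each type is bad with at most a fraction $\rho=M^{-SD/4}$ of all types.
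\begin{proof}
Fix $\phi_1,\phi_2$ and one type, and choose the other type uniformly. The hashes of distinct calm levels on one side differ in scale by at least $0.4P$. So each level is in at most one coincidence, and this happens with probability $O(1/T)$.

Different cycles of the random type are independent. Having more than $D/S$ coincidences involves at least $D/2S^2$ cycles. This has probability at most $2^D(O(S)/T)^{D/2S^2}\le M^{-SD/3}$. A union bound over $\phi_1,\phi_2$ finishes the proof.
\end{proof}
\end{lem}

\begin{lem}\label{count}
Suppose that the types are not bad and that $X$ is substantial.
\begin{enumerate}[(a)]
\item If $\sigma\le LDh/4$, then $E=O(D/S)$.
\item If $\sigma\le Dh/L^3$, then there are disjoint stretches with $KP=O(Dh/L^2)$ and $U=\Omega(D/L)$.
\end{enumerate}
\begin{proof}
By Lemma~\ref{classes} we have $V\le LDh$, so there are at most $D/S$ coincidences. The \textit{range} of a jump at $t$ is the interval between $u_s(t-1)$ and $u_s(t)$. Call a level \textit{disturbed} if the scale of its hash is within $10SP$ of the range of some jump, on either side.

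At most $V/\beta$ levels contain a jump. The other hashes on one side are at least $0.9P$ apart in scale. So the number of disturbed levels is $O(SV/\beta+V/P)\le D/S^2$. If a hash of scale $a$ is undisturbed, then on each side the depths with scale within $9SP$ of $a$ form an interval without jumps.

Consider such a hash, and suppose that no hash of the other side is within $300\gamma$ of it in scale. Its step is not joint. If the other side has finished, the step is tame. Otherwise the periods on that side near $a$ have scales in $x+\gamma\mathbb Z$, for some $x$. The step is tame unless $a-x$ is within $\mu$ of $0$ or $g$ modulo $\gamma$. It is a wall if $a-x$ lies in $(\mu,g-\mu)$ modulo $\gamma$ and the level is not heavy.

Over $S$ consecutive levels near $a$, the residue of the scale of the hash takes $S$ equally spaced values modulo $\gamma$. Since $\gamma/S>2\mu$, at most two of these residues are exceptional. At least $S/L-2$ of them lie in the range for walls. Counting exceptional residues, coincidences, disturbed levels and the final hashes proves (a).

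For (b), we have $V=O(Dh/L^3)$. Cut the scales in $[\sigma+1,t_*]$ into intervals of length $20Z$, ignoring the remainder. There are $\Theta(Dh/L^2P)$ intervals. Call one \textit{steady} if the jumps whose ranges meet it have total size at most $P/100$. Only $O(V/P)$ intervals are not steady, so at least half are steady.

In the middle $18Z$ scales of a steady interval, there is an integer $r$ such that $u_2(t+r)$ and $u_1(t)$ differ by at most $P/50$. Either $r$ is within $P/3$ of a multiple of $P$, or it is within $2P/3$ of a multiple of $2P$. Let $P^*$ be $P$ or $2P$ accordingly.

Every residue modulo $6$ is a difference of two elements of $\{0,1,3\}$, and also of two elements of $\{2,4,5\}$. So within this range, some zone of spacing $P^*$ on side $1$, shifted by $r$, overlaps a zone of the same spacing on side $2$ in length at least $Z/2$. This gives a stretch of at least $Z/5P$ pairs. Taking one from each steady interval gives $KP=O(Dh/L^2)$, and $\Omega(D)$ pairs in all.

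Each complete cycle of side $1$ in a stretch contains $S$ consecutive pairs lying in a single cycle of side $2$. So we have $\Omega(D/S)$ disjoint blocks of $S$ inner pairs, each lying in one cycle on both sides. Discard the $O(D/S^2)$ blocks containing a disturbed level.

In each remaining block, the difference between the scales of paired hashes varies by less than $2\gamma$. If this difference is ever at most $300\gamma$ in absolute value, then all $S$ pairs are coincidences. This happens in at most $D/S^2$ blocks, which we also discard.

In every block that is left, the later hash is always on the same side. So at least $S/L-2$ of its pairs are useful or have a heavy level. There are $O(D/L^3)$ heavy levels, by Lemma~\ref{classes}. Hence $U=\Omega(D/L)$.
\end{proof}
\end{lem}

\subsection{Completing the proof}

For a substantial class, \eqref{total} and Lemma~\ref{classes} give
\[\log\frac{\|J(X)\|}{|w|^{1/4}\omega(X)}\le-\frac\sigma5+O(D\log h+Eh+KP)-\frac{Uh}{4}.\]
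Taking $K=U=0$ and $E\le2D+2$ shows that this is $O(Dh)$ for any two types.

If the types are not bad, then it is at most $-Dh/10L^3$. For $\sigma\ge LDh/4$, this follows from the same choice. For $Dh/L^3\le\sigma\le LDh/4$, use Lemma~\ref{count}(a) with $K=U=0$. For smaller $\sigma$, use both parts of that lemma.

Thus every substantial class satisfies $\|J(X)\|\le\Theta\,|w|^{1/4}\omega(X)$. Here $\Theta=M^{O(D)}$ in general, and $\Theta=M^{-D/10L^3}$ if the types are not bad. The number $\Theta$ does not depend on $w$.

Let $\Lambda^*$ be the supremum of $\|J_w\|/|w|^{1/4}$ over nonzero alignments. It is finite, since $J_w\le\sqrt{Q|w|}$. The restriction of $w$ to a class is again an alignment. So a class that is not substantial satisfies
\[\|J(X)\|\le\Lambda^*w(X)^{1/4}\le\Lambda^*|w|^{1/4}\omega(X).\]
Summing over all classes with Lemma~\ref{classes} gives $\Lambda^*\le(\Lambda^*+\Theta)/2$. Hence $\|J_w\|\le\Theta$ for every $w$.

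Finally, take $z=6Z$ and $c=h/(60L^3P)$. Since $t_*\le3DP$, we have $Q^{2c}\le M^{D/10L^3}$. So $\Theta\le Q^{-2c}$ if the types are not bad, and $\Theta\le\rho^{-1/2}Q^{-2c}$ in all cases. By Markov's inequality,
\[\mathbb P(J_w>Q^c\Theta)\le Q^{-cp}\le Q^{-10^6/c}.\]
There are $T^{\lceil D/2S\rceil}\le Q$ types, and Lemma~\ref{bad} bounds the number of bad partners. This proves Theorem~\ref{orders}.\qed

\section{Conclusion}

Our value of $\epsilon$ is extremely small, and we have not tried to optimize it. With the bound of Bukh and Rudenko, Theorem~\ref{main} gives $n^{3/5}/8\le t(n)\le n^{2/3-\epsilon}$ for large $n$. It does not identify the correct exponent.

\begin{que}
Does $\log t(n)/\log n$ converge, and if so, to what?
\end{que}

Dudek, Grytczuk and Ruci\'nski \cite{DGRmulti} conjectured more generally that every permutation contains $r$ disjoint order-isomorphic subsequences of length $\Omega(n^{r/(2r-1)})$, as a random permutation does. Theorem~\ref{main} refutes the case $r=2$.

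\begin{que}
Is the exponent $r/(2r-1)$ too large for every $r\ge3$?
\end{que}

\end{document}
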